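\documentclass[prd,aps,onecolumn,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\vek}[1]{\boldsymbol{#1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\saw}[1]{(\!( #1 )\!)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Arg}{Arg}

\begin{document}

\title{Parametric derivation of the long-term observable periastron advance\\ for binary pulsars with two arbitrary spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the observable periastron advance parameter $k$ of a compact binary, and its mean $\bar k$ over many spin precession cycles. The masses, the eccentricity, both spins and both spin-induced quadrupole coefficients are arbitrary. We employ a parametric solution to the secular dynamics, whose Hamiltonian we obtain through the third post-Newtonian (3PN) order, including the next-to-leading order spin-spin terms. For every line of sight that never sees the orbit exactly face-on, $\bar k$ is one quadrature over a nutation cycle, supplemented by an explicit finite sum if precession and nutation are commensurate. It is constant on either side of the band swept by the orbital angular momentum, and in the incommensurate case it varies continuously across that band. Its average over all observers is the intrinsic periastron advance. For simple precession and leading order spin-orbit coupling, our $k$ reduces to that of K\"onigsd\"orffer and Gopakumar. The spin-independent 1PN term of their parametrization, which cancels in $k$, reappears in $\bar k$ for an observer inside the precession cone.
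\end{abstract}

\maketitle

\section{Introduction}

The motion of the periastron of a spinning compact binary matters both for pulsar astronomy and for the relativistic two-body problem. In the double pulsar it is measured so precisely that second post-Newtonian (2PN) and spin-orbit terms have to be modeled \cite{Kramer}. On the theoretical side, it is one of the basic characteristics of a bound orbit.

Pulsar timing determines the longitude of periastron $\omega$, counted from the node on the plane of the sky \cite{DD86}. The associated dimensionless parameter is $k=d\omega/dl$, where $l$ is the mean anomaly and orbital oscillations have been averaged out. Damour and Sch\"afer obtained $k$ at 2PN order with the leading spin-orbit term \cite{DS88}, and the leading spin-spin and quadrupole precessions go back to Barker and O'Connell \cite{BO75}. K\"onigsd\"orffer and Gopakumar \cite{KG} derived $k$ from their Keplerian-type parametrization \cite{KGparam}. Their result combines the 3PN point-mass terms with the leading spin-orbit term. It is restricted to \emph{simple precession}, that is, to equal masses or a single spin.

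Analytic solutions have since advanced considerably. Two arbitrary spins were treated at 1.5PN order in Refs.~\cite{ChoLee,Samanta}, and black hole binaries at 2PN order in Ref.~\cite{CTB}. The orbit-averaged 2PN equations are integrable for arbitrary quadrupoles \cite{LaHaye,CTAA}. Most recently, Podr\'apsk\'y and Witzany separated the Hamilton-Jacobi equation through 2.5PN order for such bodies \cite{PW}. Higher orders are available for aligned spins \cite{THS,Henry}.

These works describe the binary itself, whereas $k$ also depends on the observer and changes as the orbit precesses. We therefore ask for the advance that a given observer accumulates in the long run,
\begin{equation}
\label{eq:def}
\bar k\equiv\lim_{l\to\infty}\frac{\omega(l)-\omega(0)}{l}\,.
\end{equation}
Radiation reaction is neglected, so this limit describes times between the precession and the inspiral time scales. For a precession cone of fixed opening angle, $\omega(l)$ was studied in Refs.~\cite{LBK,WK}. In that case the secular gravitational-wave phase is known to depend on whether the cone encloses the line of sight \cite{ACST,BLO}. For two small spins, a secular term of this phase was found in Ref.~\cite{KCY}. With two general spins the cone nutates. It can sweep across the observer again and again, and $k$ is then in general unbounded. We are not aware of a previous determination of $\bar k$ in this situation.

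In this paper, we extend the result of Ref.~\cite{KG} in two ways. First, we compute $k$ for arbitrary masses, spins and quadrupoles from the complete 3PN Hamiltonian, which goes beyond the 2.5PN order of Ref.~\cite{PW}. Second, we determine $\bar k$ exactly for the resulting secular dynamics, as a function of the line of sight. Equations~\eqref{eq:kstar} and \eqref{eq:kbar} are our main result. Two classical ideas enter the derivation. The reduction of three precessing vectors to motion on a conic is due to Bou\'e and Laskar \cite{BL}. The counting of turns by equidistribution comes from the work of Bohl and Weyl on Lagrange's mean motion problem \cite{Bohl,Weyl}.

The plan is as follows. Section~\ref{sec2} presents the secular Hamiltonian and its parametric solution. Section~\ref{sec3} relates this solution to the observer. In Sec.~\ref{sec4} we obtain $k$ and $\bar k$ and discuss limiting cases, and Sec.~\ref{sec5} concludes. Appendix~\ref{appA} derives the secular Hamiltonian, and Appendix~\ref{appB} checks it.

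\section{Parametrization of the secular dynamics of spinning compact binaries}
\label{sec2}

\subsection{The 3PN accurate secular Hamiltonian}

Let $M$ and $\mu$ be the total and reduced masses, and $\eta=\mu/M$. As in Ref.~\cite{KG}, we divide lengths and times by $GM$, the momentum $\vek p$ and the binding energy $E$ by $\mu$, and angular momenta by $\mu GM$. For body $a$ with companion $b$ we define
\begin{equation}
q_a=\frac{m_b}{m_a}\,,\qquad \xi_a=\frac{m_b}{M}\,,\qquad \lambda_a=2+\frac32q_a\,.
\end{equation}
The spin-induced quadrupole coefficient $\kappa_a$ equals one for a black hole. We count the spins $\vek S_a$ as ${\cal O}(1/c)$.

An eccentric orbit is described by the radial action $I_r$, the angular momentum $\vek L=L\vek k$, the mean anomaly $l$, and the triad $(\vek a,\vek b,\vek k)$, in which $\vek a$ points to the periastron. The action conjugate to $l$ is $I=I_r+L$. We also write
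\begin{equation}
x_a=\vek k\cdot\vek S_a\,,\qquad
\vek S_{a\perp}=\vek S_a-x_a\vek k\,,\qquad
s_a^2=S_a^2-x_a^2\,,\qquad
y=\vek S_1\cdot\vek S_2\,.
\end{equation}

In Appendix~\ref{appA} we show that a near-identity canonical transformation turns the 3PN Hamiltonian $H$ into a function of $I$, $L$, $x_1$, $x_2$ and $y$. All variables below are the transformed ones. Solving $H=E$ for $K\equiv-I$ gives
\begin{subequations}
\label{eq:K}
\begin{align}
K&=K_0(E,L)+w\Big[L\sum_a\gamma_ax_a+{\cal U}\Big]\,,\qquad w=\frac{\eta}{c^2L^3}\,,\\
{\cal U}&=\sum_aq_a\big[A_ax_a^2+B_as_a^2+\kappa_aC_a(s_a^2-2x_a^2)\big]
+A_{12}\,x_1x_2+B_{12}\,(y-x_1x_2)\,.
\end{align}
\end{subequations}
Each coefficient has the form $Y=Y^{(0)}+(Y^{(E)}E+Y^{(L)}/L^2)/c^2$, with
\begin{equation}
\label{eq:table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
Y&Y^{(0)}&Y^{(E)}&Y^{(L)}\\ \hline
\gamma_a&\lambda_a&12-4\eta+(6-3\eta)q_a&21-\frac{21}{8}\eta+(\frac{105}{8}-\frac94\eta)q_a\\
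A_a&0&-4+\frac{11}{2}\xi_a+\eta&-12+\frac{33}{4}\xi_a+\frac32\eta\\
B_a&0&\frac12-2\xi_a-\frac14\eta&\frac34-\frac{27}{16}\xi_a-\frac{3}{16}\eta\\
C_a&\frac14&\frac72-\frac12\xi_a-\frac34\eta&\frac92-\frac34\xi_a-\frac38\eta\\
A_{12}&-1&-15+\eta&-\frac{63}{2}-\frac32\eta\\
B_{12}&\frac12&\frac{21}{4}-\eta&\frac{63}{8}-\frac38\eta
\end{array}
\end{equation}
The point-mass term enters only through the known nonspinning advance $k_0=\partial K_0/\partial L$ \cite{MGS,KG},
\begin{align}
k_0=\frac{3}{c^2L^2}\bigg\{&1+\frac{1}{4c^2}\Big[(10-4\eta)E+\frac{35-10\eta}{L^2}\Big]
+\frac{1}{384c^4}\Big[(480-480\eta+384\eta^2)E^2\nonumber\\
&+(20160-27904\eta+246\pi^2\eta+2880\eta^2)\frac{E}{L^2}
+\frac{36960-40000\eta+615\pi^2\eta+1680\eta^2}{L^4}\Big]\bigg\}\,.
\end{align}

At fixed $E$ we have $\nabla K=\nabla H/(\partial H/\partial I)$. Hence $K$ generates the evolution with respect to $l$, which we denote by a prime. Let $K_L$, $K_a$ and $K_y$ be the partial derivatives of $K$ with respect to $L$, $x_a$ and $y$. Since $\vek L$ and $\vek S_a$ generate rotations of the orbit and of the spins, we get
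\begin{equation}
\label{eq:eom}
\vek S_a'=(K_a\vek k+K_y\vek S_b)\times\vek S_a\,,
\end{equation}
while the triad rotates with the angular velocity
\begin{equation}
\label{eq:Omega}
\vek\Omega=\frac{\partial K}{\partial\vek L}=K_L\vek k+\frac1L\sum_aK_a\vek S_{a\perp}\,.
\end{equation}
Its component along $\vek k$ is the \emph{intrinsic} periastron advance,
\begin{equation}
\label{eq:KL}
K_L=k_0-w\sum_a\hat\gamma_ax_a-\frac wL\,\hat{\cal U}\,,\qquad
\hat\gamma_a=2\lambda_a+\frac{1}{c^2}\Big(2\gamma_a^{(E)}E+\frac{4\gamma_a^{(L)}}{L^2}\Big)\,.
\end{equation}
Here $\hat{\cal U}$ is ${\cal U}$ with each coefficient $Y$ replaced by $\hat Y=3Y^{(0)}+(3Y^{(E)}E+5Y^{(L)}/L^2)/c^2$. From now on we treat $K$ as a dynamical system in its own right.

\subsection{The parametric solution}
\label{sec2B}

The quantities $L$, $S_1$, $S_2$ and $\vek J=\vek L+\vek S_1+\vek S_2$ are conserved, so that
\begin{equation}
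y=\tfrac12\big(J^2-L^2-S_1^2-S_2^2\big)-L(x_1+x_2)\,.
\end{equation}
Inserting this into $K/L$ defines a conserved quadratic polynomial $h(x_1,x_2)$, with $\partial_ah=K_a/L-K_y$. Its 2PN truncation corresponds to the invariant found in Ref.~\cite{LaHaye}, which generalizes Racine's \cite{Racine}. Equations~\eqref{eq:eom} and \eqref{eq:Omega} give
\begin{equation}
\label{eq:xprime}
x_1'=T\,\partial_2h\,,\qquad x_2'=-T\,\partial_1h\,,\qquad
T\equiv\vek k\cdot(\vek S_1\times\vek S_2)\,.
\end{equation}

Following Ref.~\cite{BL}, we introduce a parameter $\tau$ by $\tau'=T$ and $\tau(0)=0$. In terms of $\tau$, Eqs.~\eqref{eq:xprime} are linear with constant coefficients. Their matrix is
\begin{equation}
{\sf M}=\begin{pmatrix}h_{12}&h_{22}\\-h_{11}&-h_{12}\end{pmatrix},\qquad
h_{aa}=\frac{2wq_a}{L}(A_a-B_a-3\kappa_aC_a)\,,\qquad
h_{12}=\frac wL(A_{12}-B_{12})\,.
\end{equation}
It satisfies ${\sf M}^2=-\nu^2$, where
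\begin{equation}
\nu^2=h_{11}h_{22}-h_{12}^2=\frac{9w^2}{4L^2}\big[\kappa_1\kappa_2-1+{\cal O}(c^{-2})\big]\,.
\end{equation}
Let $\vek x=(x_1,x_2)$, and let $\dot{\vek x}_0$ be the initial value of $(\partial_2h,-\partial_1h)$. The solution reads
\begin{subequations}
\label{eq:param}
\begin{align}
\vek x(\tau)&=\vek x_0+\frac{\sin\nu\tau}{\nu}\,\dot{\vek x}_0+\frac{1-\cos\nu\tau}{\nu^2}\,{\sf M}\dot{\vek x}_0\,,\\
l&=\int_0^\tau\frac{d\tau}{\pm\sqrt{\cal G}}\,,\qquad
{\cal G}(\tau)\equiv T^2=s_1^2s_2^2-(y-x_1x_2)^2\,.
\end{align}
\end{subequations}
The first line is analytic in $\nu^2$ and also covers $\nu^2\le0$. The second, in which the sign is that of $T$, plays the role of Kepler's equation. The polynomial identity $T^2={\cal G}$ implies $\tau''=\frac12\,d{\cal G}/d\tau$, which continues the motion through the zeros of ${\cal G}$.

There are two generic types of motion. Either $\tau$ oscillates between adjacent simple zeros $\tau_\pm$ of ${\cal G}$, or $\nu^2>0$ and ${\cal G}>0$ on the whole ellipse $\vek x(\tau)$. In both cases $\vek x(l)$ is periodic. The nutation period $P$ and the nutation average of a function $f(\vek x)$ are
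\begin{equation}
\label{eq:avg}
P=\oint\frac{d\tau}{\sqrt{\cal G}}\,,\qquad
\langle f\rangle=\frac1P\oint\frac{f\,d\tau}{\sqrt{\cal G}}\,,
\end{equation}
where $\oint$ stands for $2\int_{\tau_-}^{\tau_+}$ and $\int_0^{2\pi/\nu}$, respectively. If $\vek x$ is constant, any $P$ may be used. The only remaining solutions are separatrices, which approach a constant $\vek x$, and we leave them aside.

To orient the orbit, we take a fixed frame with $\vek e_Z=\vek J/J$ and Euler angles $(\Upsilon,\Theta,\Pi)$:
\begin{subequations}
\label{eq:frames}
\begin{align}
\vek i&=\cos\Upsilon\,\vek e_X+\sin\Upsilon\,\vek e_Y\,,&
\vek k&=\sin\Theta\,(\sin\Upsilon\,\vek e_X-\cos\Upsilon\,\vek e_Y)+\cos\Theta\,\vek e_Z\,,\\
\vek j&=\vek k\times\vek i\,,&
\vek a&=\cos\Pi\,\vek i+\sin\Pi\,\vek j\,.
\end{align}
\end{subequations}
Then $\vek\Omega=\Pi'\vek k+\Theta'\vek i+\Upsilon'\vek e_Z$. With $\vek S_\perp=\vek S_{1\perp}+\vek S_{2\perp}$ we have $\vek S_\perp=J\sin\Theta\,\vek j$. Projecting Eq.~\eqref{eq:Omega} on $\vek j$ and $\vek k$ leads to
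\begin{subequations}
\label{eq:angles}
\begin{align}
\cos\Theta&=\frac{L+x_1+x_2}{J}\,,\\
\label{eq:Ups}
\Upsilon'&=\frac{J}{L}\,\frac{\sum_aK_a\vek S_{a\perp}\cdot\vek S_\perp}{S_\perp^2}
=\frac{J}{2L}\bigg[K_1+K_2+(K_1-K_2)\frac{s_1^2-s_2^2}{J^2\sin^2\Theta}\bigg]\,,\\
\Pi'&=K_L-\Upsilon'\cos\Theta\,.
\end{align}
\end{subequations}
All three right-hand sides are rational in $\vek x$, and hence periodic in $l$. In particular,
\begin{equation}
\label{eq:rho}
\Upsilon(l+P)=\Upsilon(l)+2\pi\rho\,,\qquad \rho\equiv\frac{P\langle\Upsilon'\rangle}{2\pi}\,,
\end{equation}
where $\rho$ is the ratio of the precession and nutation frequencies. In the next section, we relate these angles to $\omega$.

\section{Geometrical inputs needed to compute $\bar k$}
\label{sec3}

\subsection{Connecting the periastron to the plane of the sky}

Let $\vek N=\sin i_0\,\vek e_Y+\cos i_0\,\vek e_Z$, with $0<i_0<\pi$, point to the observer. The inclination is given by $\cos i=\vek N\cdot\vek k$, and $\omega$ is the angle from $\vek N\times\vek k$ to $\vek a$. Denoting the imaginary unit by $\ii$, we find from Eqs.~\eqref{eq:frames}
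\begin{equation}
\label{eq:Z}
\sin i\;e^{\ii\omega}=\vek N\cdot(\vek b+\ii\vek a)
=e^{\ii\Pi}\big[\cos i_0\sin\Theta+\sin i_0(\cos\Theta\cos\Upsilon+\ii\sin\Upsilon)\big]\,.
\end{equation}
The bracket factorizes in half angles. Multiplying out confirms that
\begin{subequations}
\label{eq:factor}
\begin{align}
\sin i\;e^{\ii\omega}&=2\,e^{\ii\Pi}Z_+Z_-\,,\\
Z_+&=\cos\tfrac{i_0}{2}\sin\tfrac\Theta2+\sin\tfrac{i_0}{2}\cos\tfrac\Theta2\;e^{\ii\Upsilon}\,,\\
Z_-&=\cos\tfrac{i_0}{2}\cos\tfrac\Theta2+\sin\tfrac{i_0}{2}\sin\tfrac\Theta2\;e^{\ii(\pi-\Upsilon)}\,.
\end{align}
\end{subequations}
The factor $Z_\pm$ vanishes precisely for $\vek k=\pm\vek N$.

We assume that $\vek k$ never coincides with $\pm\vek e_Z$ or $\pm\vek N$, so that all angles are defined. We also assume that $\Theta$ is not identically $i_0$ or $\pi-i_0$. These conditions hold generically. With continuous choices of the arguments, $\omega=\Pi+\arg Z_++\arg Z_-$.

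\subsection{Counting the turns around the line of sight}

Both factors have the form $Z=U+Ve^{\ii\psi}\ne0$, where $U$ and $V$ are positive, periodic and analytic in $l$, and $U\not\equiv V$. Thus $V-U$ changes sign finitely often per period. Using the principal argument, define
\begin{equation}
\phi=\begin{cases}
\Arg\big[1+(V/U)e^{\ii\psi}\big]&\text{for }V<U\,,\\
\Arg\big[1+(U/V)e^{-\ii\psi}\big]&\text{for }V>U\,.
\end{cases}
\end{equation}
Then $|\phi|<\pi/2$. Between sign changes, $d\arg Z=d\phi$ in the first case, and $d\arg Z=d\psi+d\phi$ in the second.

Let $[\psi]\in(-\pi,\pi)$ be $\psi$ reduced modulo $2\pi$. At $U=V$ the two expressions for $\phi$ equal $[\psi]/2$ and $-[\psi]/2$. Hence $\phi$ jumps by $-[\psi]$ on entering the region $V>U$ and by $+[\psi]$ on leaving it, whereas $\arg Z$ is continuous. Integration gives the exact relation
\begin{equation}
\label{eq:lemma}
\arg Z\Big|_0^l=\int_{V>U}d\psi+\sum_{\rm entries}[\psi]-\sum_{\rm exits}[\psi]+\phi\Big|_0^l\,.
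\end{equation}

For $Z_+$, the region $V>U$ is $\Theta<i_0$ and $d\psi=d\Upsilon$. For $Z_-$, it is $\Theta>\pi-i_0$ and $d\psi=-d\Upsilon$. The two integrals therefore add up to $\int\sigma\,d\Upsilon$, with
\begin{equation}
\label{eq:sigma}
\sigma=\tfrac12\big[\sgn(\cos\Theta-\cos i_0)+\sgn(\cos\Theta+\cos i_0)\big]\,.
\end{equation}

To write the sums, let $l_m\in(0,P)$ be the instants at which $\Theta$ crosses $i_0$ or $\pi-i_0$, choosing the origin of $l$ away from a crossing. Set $\varepsilon_m=+1$ if $\Theta$ decreases there and $\varepsilon_m=-1$ otherwise, and put
\begin{equation}
f_m=\frac{\Upsilon(l_m)}{2\pi}+\begin{cases}\frac12&\text{at a crossing of }i_0\,,\\0&\text{at a crossing of }\pi-i_0\,.\end{cases}
\end{equation}
For $i_0=\pi/2$ each crossing is listed twice, once in each way. With the sawtooth function $\saw{f}=f-\lfloor f\rfloor-\frac12$, we have $[\Upsilon]=2\pi\saw{\Upsilon/2\pi+\frac12}$ and $[\pi-\Upsilon]=-2\pi\saw{\Upsilon/2\pi}$. By Eq.~\eqref{eq:rho}, the crossing at $l_m+jP$ thus contributes $2\pi\varepsilon_m\saw{f_m+j\rho}$ to $\omega$.

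\section{The advance of periastron seen by a distant observer}
\label{sec4}

\subsection{The derivation of $k$ --- The instantaneous rate}

As in Ref.~\cite{DS88}, we decompose $\vek\Omega$ along $\vek k$, $\vek N\times\vek k$ and $\vek N$. The coefficient of $\vek k$ is $\omega'$. The vector $\vek k-\vek N\cos i$ is orthogonal to the other two directions, and its product with $\vek k$ is $\sin^2i$. Equation~\eqref{eq:Omega} therefore yields
\begin{equation}
\label{eq:k}
k=K_L-\frac{\cos i}{L\sin^2i}\sum_aK_a\,\vek N\cdot\vek S_{a\perp}\,.
\end{equation}
Together with Eqs.~\eqref{eq:K}--\eqref{eq:KL}, this is the 3PN accurate parameter $k$ for arbitrary masses, spins and quadrupoles.

If only the leading spin-orbit term is kept, the spin part of Eq.~\eqref{eq:k} becomes
\begin{equation}
k_{\rm so}=\frac{w}{\sin^2i}\sum_a\lambda_a\big[(1-3\sin^2i)\,\vek k\cdot\vek S_a-\cos i\;\vek N\cdot\vek S_a\big]\,.
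\end{equation}
At Newtonian order, $L^{-3}=n(1-e^2)^{-3/2}$ in terms of the mean motion and the eccentricity. We thus recover the formula of Damour and Sch\"afer and, for simple precession, that of Ref.~\cite{KG}.

\subsection{The derivation of $\bar k$ --- The long-term rate}

Because Eq.~\eqref{eq:k} is singular at $\sin i=0$, we do not average it directly. Instead, we combine Eqs.~\eqref{eq:angles}, \eqref{eq:factor} and \eqref{eq:lemma}. After ${\cal N}$ nutation periods,
\begin{equation}
\label{eq:exact}
\omega({\cal N}P)-\omega(0)={\cal N}Pk_*+2\pi\sum_m\varepsilon_m\sum_{j=0}^{{\cal N}-1}\saw{f_m+j\rho}+R_{\cal N}\,,\qquad|R_{\cal N}|<2\pi\,,
\end{equation}
where
\begin{equation}
\label{eq:kstar}
\boxed{\;k_*(i_0)=\frac1P\oint\frac{d\tau}{\sqrt{\cal G}}\,\big[K_L+(\sigma-\cos\Theta)\,\Upsilon'\big]\;}
\end{equation}
The integrand is an explicit function of $\tau$. It jumps only where $x_1+x_2=\pm J\cos i_0-L$, that is, where the conic meets one of two straight lines.

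By Eq.~\eqref{eq:lemma}, the change of $\omega$ within one period is bounded uniformly in ${\cal N}$. It remains to average the sawtooth terms. For irrational $\rho$, the numbers $f_m+j\rho$ are equidistributed modulo one \cite{KN}, and the average vanishes. For rational $\rho$ with denominator $d$ in lowest terms, they run through $d$ equally spaced points, and $\sum_{j=0}^{d-1}\saw{f+j/d}=\saw{fd}$. Hence the limit \eqref{eq:def} exists and equals
\begin{equation}
\label{eq:kbar}
\boxed{\;\bar k=\begin{cases}
k_*(i_0)&\text{for irrational }\rho\,,\\[1ex]
\displaystyle k_*(i_0)+\frac{2\pi}{Pd}\sum_m\varepsilon_m\saw{f_md}&\text{for rational }\rho\text{ with denominator }d\,.
\end{cases}\;}
\end{equation}
The observer's azimuth around $\vek J$ matters only in the second case. Let us draw four consequences.

\emph{Plateaus and bands.} Take $\cos\Theta>0$, as is guaranteed by $S_1+S_2<L$. An observer with $|\cos i_0|<\min\cos\Theta$ is always outside the precession cone. One with $|\cos i_0|>\max\cos\Theta$ is always inside it or inside the opposite cone. There are no crossings in either case, so $\omega-\bar kl$ is bounded, whatever $\rho$ is. The two plateau values are
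\begin{equation}
\label{eq:plateau}
\bar k_{\rm out}=\bigg\langle K_L+\frac{\sum_aK_a\vek S_{a\perp}\cdot\vek S_\perp}{L\,(J+L+x_1+x_2)}\bigg\rangle\,,\qquad
\bar k_{\rm in}=\bar k_{\rm out}-\langle\Upsilon'\rangle\,.
\end{equation}
The lines of sight in between form two opposite bands, in which
\begin{equation}
\label{eq:band}
k_*(i_0)=\bar k_{\rm out}-\frac1P\oint_{\cos\Theta<|\cos i_0|}\frac{\Upsilon'\,d\tau}{\sqrt{\cal G}}\,.
\end{equation}
This is continuous in $i_0$ whenever $\Theta$ is not constant. Nutation thus replaces the jump known for a rigid cone by a continuous transition.

\emph{Independence of coordinates.} On a plateau, $\sin i$ has a positive lower bound. Suppose that the triad is redefined continuously, so that $\vek b+\ii\vek a$ changes by less than this bound. By Eq.~\eqref{eq:Z}, $\omega$ then changes by less than $\pi/2$ at all times, and $\bar k$ does not change. Sufficiently small bounded changes of coordinates, of the spin supplementary condition, or of the averaging procedure therefore leave the plateau values unaffected. Operationally, $1+\bar k$ is there the number of passages through the ascending node per periastron passage. Inside the bands, $\bar k$ refers to the mean triad of Sec.~\ref{sec2}.

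\emph{Average over observers.} Equation~\eqref{eq:sigma} gives $\frac12\int_{-1}^1\sigma\,d\cos i_0=\cos\Theta$. Moreover, the resonant term in Eq.~\eqref{eq:kbar} has zero mean over the observer's azimuth, which shifts all $f_m$ equally. Consequently,
\begin{equation}
\label{eq:sumrule}
\frac{1}{4\pi}\int\bar k\;d^2N=\langle K_L\rangle\,.
\end{equation}
The intrinsic advance is exactly the isotropic average of the observable one.

\emph{Residuals inside a band.} Let $\rho$ be irrational, and let there be two crossings per period. Put $\beta=f_2-f_1$, and denote fractional parts by braces. The difference $\saw{f}-\saw{f+\beta}$ equals $1-\{\beta\}$ for $\{f\}\ge1-\{\beta\}$ and $-\{\beta\}$ otherwise. Up to a factor $\pm2\pi$, the double sum in Eq.~\eqref{eq:exact} is therefore the number of visits of the rotation $f\mapsto f+\rho$ to an arc of length $\{\beta\}$, minus ${\cal N}\{\beta\}$. Kesten's theorem states that this quantity is bounded if and only if the length of the arc belongs to $\mathbb Z+\rho\mathbb Z$ \cite{Kesten}. Thus $\omega-\bar kl$ is bounded exactly when $\beta\in\mathbb Z+\rho\mathbb Z$. It is ${\cal O}(\log l)$ for every $\beta$ if $\rho$ has bounded partial quotients, by the standard discrepancy bound for such rotations \cite{KN}.

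Equations~\eqref{eq:exact}--\eqref{eq:sumrule} are exact for the Hamiltonian $K$. Apart from the parametrization of the integrals, they use only the periodicity of $\vek x(l)$, and so they hold for any secular Hamiltonian $K(E,L,x_1,x_2,y)$ with periodic nutation. The terms omitted from Eq.~\eqref{eq:K} alter $K_L$ at 3.5PN order. They alter $\Upsilon'$ already at 3PN order, because $K_a$ is a derivative with respect to a spin. Away from separatrices, $\bar k_{\rm out}$ is therefore 3PN accurate, while $\bar k_{\rm in}$ is 2.5PN accurate.

\subsection{Simple precession and small spins}

For a single spin, $x_1$ is constant and $\Upsilon'=JK_1/L$. No quadrature is needed:
\begin{equation}
\label{eq:single}
\bar k=K_L+\frac{K_1}{L}\,(\sigma J-L-x_1)\,.
\end{equation}
Let us keep only the leading spin-orbit term, and write $\chi_{\rm so}=\eta\lambda_1$. Let $\alpha$ be the angle between $\vek L$ and the total spin $\vek S$. Both cases of Ref.~\cite{KG} then give
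\begin{equation}
\bar k_{\rm so}=\frac{\chi_{\rm so}}{c^2L^3}\,(\sigma J-L-3S\cos\alpha)\,.
\end{equation}
For $\sigma=0$ this is precisely the internal parameter $\tilde k_{\rm so}$ of Ref.~\cite{KG}, including its spin-independent 1PN term $-\chi_{\rm so}/(c^2L^2)$. That term drops out as $S\to0$ at fixed $i_0$, as found there. The limit is not uniform, however. The term is part of the long-term advance for a fraction $1-|\cos\Theta|$ of all observers.

Let us finally take $S_a\ll L$ at fixed $\kappa_a$ and $m_1\ne m_2$, as appropriate for double neutron stars. The conservation of $J$ and $h$ shows that $x_1+x_2$ and $\gamma_1x_1+\gamma_2x_2$ vary only by ${\cal O}(S^2/L)$, and hence so does each $x_a$. Furthermore,
\begin{equation}
T'=\frac12\frac{d{\cal G}}{d\tau}=wL(\gamma_2-\gamma_1)\,\vek S_{1\perp}\cdot\vek S_{2\perp}+{\cal O}(wS^3)\,.
\end{equation}
Since $\langle T'\rangle=0$, we have $\langle\vek S_{1\perp}\cdot\vek S_{2\perp}\rangle={\cal O}(S^3/L)$. With $\bar x_a=\langle x_a\rangle$ and $\bar s_a^2=S_a^2-\bar x_a^2$, Eq.~\eqref{eq:plateau} reduces to the elementary expression
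\begin{align}
\bar k_{\rm out}=k_0&-w\sum_a\hat\gamma_a\bar x_a+\frac{w}{2L}\sum_a\gamma_a\bar s_a^2\nonumber\\
&-\frac wL\Big\{\sum_aq_a\big[\hat A_a\bar x_a^2+\hat B_a\bar s_a^2+\kappa_a\hat C_a(\bar s_a^2-2\bar x_a^2)\big]+\hat A_{12}\bar x_1\bar x_2\Big\}
+{\cal O}\Big(\frac{wS^3}{L^2}\Big)\,.
\end{align}
The third term is the geometric phase of the precessing orbital plane, familiar from Ref.~\cite{KCY}. It shows that the observer-dependent part of Eq.~\eqref{eq:k} does not average to zero. Its mean is as large as the spin-spin terms.

In the same limit, the angle $\psi$ between the two transverse spins advances uniformly, and $S_\perp^2=s_1^2+s_2^2+2s_1s_2\cos\psi$. In the bands, the lengths $L\sin i_0$, $s_1$ and $s_2$ form a triangle. Let $\theta_a$ be its angle opposite to $s_a$. The domain of integration in Eq.~\eqref{eq:band} is $|\psi|<\theta_1+\theta_2$, and the law of tangents gives $\int_0^{\theta_1+\theta_2}(s_1^2-s_2^2)\,d\psi/S_\perp^2=\theta_1-\theta_2$. To leading order in $S/L$, Eq.~\eqref{eq:Ups} then leads to
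\begin{equation}
k_*=\bar k_{\rm out}-\frac{wL}{\pi}\,(\gamma_1\theta_1+\gamma_2\theta_2)\,.
\end{equation}
This is Bohl's formula for the mean motion of a sum of three uniformly rotating vectors \cite{Bohl}, and it provides a check on Eq.~\eqref{eq:kstar}.

\section{Conclusions}
\label{sec5}

We have derived the observable periastron advance of an eccentric compact binary from its complete 3PN conservative Hamiltonian, without restrictions on the masses, spins or quadrupole coefficients. Equation~\eqref{eq:k} gives the instantaneous parameter, and Eqs.~\eqref{eq:kstar} and \eqref{eq:kbar} give its long-term mean as a function of the line of sight. For known double neutron stars the precession cone is extremely narrow, so $\bar k_{\rm out}$ applies, and the new spin terms lie below present timing precision. The inner plateau and the bands cover a sizable part of the sky when a spin is comparable to $L$, as it can be for a pulsar orbiting a massive black hole.

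\appendix

\section{The computation of the secular Hamiltonian}
\label{appA}

We start from the center-of-mass Hamiltonian $H=H_0+H_{\rm SO}+H_{\rm SS}$ in ADM coordinates with canonical spins, where $H_0$ is the 3PN point-mass part. Let $u=1/r$, $\vek n=\vek r/r$ and $p_r=\vek n\cdot\vek p$. The spin-orbit part is \cite{DJS}
\begin{subequations}
\begin{align}
H_{\rm SO}&=\frac{\eta u^3}{c^2}\sum_a\Big(\lambda_a+\frac{g_a}{c^2}\Big)\vek L\cdot\vek S_a\,,\\
g_a&=\big[\tfrac{19}{8}\eta+(2\eta-\tfrac58)q_a\big]p^2+(\tfrac32+\tfrac34q_a)\eta p_r^2-\big[6+2\eta+(5+2\eta)q_a\big]u\,.
\end{align}
\end{subequations}
With $S_{an}=\vek n\cdot\vek S_a$ and $S_{ap}=\vek p\cdot\vek S_a$, the spin-spin part \cite{BO75,SHS,HSS} reads
\begin{align}
H_{\rm SS}={}&\frac{\eta u^3}{c^2}\Big[3S_{1n}S_{2n}-y+\sum_a\frac{\kappa_aq_a}{2}(3S_{an}^2-S_a^2)\Big]
+\frac{\eta u^3}{c^4}\sum_aq_a\big[{\sf a}_1S_a^2+{\sf a}_2S_{an}^2+{\sf a}_3S_{ap}^2+{\sf a}_4p_rS_{an}S_{ap}\big]\nonumber\\
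&+\frac{\eta u^3}{c^4}\Big[{\sf b}_1y+{\sf b}_2S_{1n}S_{2n}+(\tfrac32+\tfrac12\eta)S_{1p}S_{2p}
-p_r\sum_a(\tfrac32+\tfrac32\xi_a+\tfrac94\eta)S_{an}S_{bp}\Big]\,.
\end{align}
Suppressing the body index on $\xi$ and $\kappa$, the coefficients are
\begin{subequations}
\begin{align}
{\sf a}_1&=\big[\tfrac54\xi+\tfrac14\eta-\kappa(\tfrac34+\tfrac12\xi+\tfrac14\eta)\big]p^2
+\big[-\tfrac98\xi-\tfrac38\eta+\kappa(\tfrac32\xi-\tfrac34\eta)\big]p_r^2+\big[2-\xi+\kappa(\tfrac12+\tfrac32\xi)\big]u\,,\\
{\sf a}_2&=\big[-\tfrac{21}{8}\xi-\tfrac38\eta+\kappa(\tfrac94+\tfrac34\eta)\big]p^2+\tfrac{15}{4}\kappa\eta p_r^2
-\big[3-2\xi+\kappa(\tfrac32+\tfrac92\xi)\big]u\,,\\
{\sf a}_3&=-\tfrac54\xi-\tfrac14\eta+\tfrac32\kappa\xi\,,\qquad
{\sf a}_4=\tfrac{15}{4}\xi+\tfrac34\eta-\kappa(\tfrac92\xi+\tfrac32\eta)\,,\\
{\sf b}_1&=-(\tfrac32+\eta)p^2+(3-\tfrac34\eta)p_r^2+6u\,,\qquad
{\sf b}_2=(\tfrac32+\tfrac94\eta)p^2+\tfrac{15}{2}\eta p_r^2-12u\,.
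\end{align}
\end{subequations}
We work in formal PN perturbation theory and discard terms of order $c^{-4}S^3$, $c^{-6}S$ and $c^{-8}$ or smaller. All of these are beyond 3PN order.

\emph{Removal of the periastron direction.} The flow of $L$ turns $\vek r$ and $\vek p$ about $\vek k$ and fixes the spins. Let $\bar H$ be the average of $H$ over this flow. With $\Sigma_{ab}=\vek S_{a\perp}\cdot\vek S_{b\perp}$, it follows from the replacements
\begin{equation}
S_{an}S_{bn}\to\tfrac12\Sigma_{ab}\,,\qquad S_{ap}S_{bp}\to\tfrac12p^2\Sigma_{ab}\,,\qquad
p_rS_{an}S_{bp}\to\tfrac12p_r^2\Sigma_{ab}+(\text{odd in }p_r)\,,
\end{equation}
where $a=b$ is allowed. The remainder $H-\bar H$ is a pure second harmonic of the flow. It is the real part of a sum of terms $F_{abj}(I,L)\,e^{\ii jl}\zeta_a\zeta_b$, with $\zeta_a=\vek S_a\cdot(\vek a+\ii\vek b)$. We remove it in three steps.

At order $c^{-2}S^2$ there is no term with $j=0$, because $u^3e^{2\ii v}$, with $v$ the true anomaly, has zero time average on a Kepler ellipse. These terms are therefore removed by a generator of order $c^{-2}S^2$, with divisors $j$. Since $\bar H$ commutes with $L$, the new terms of order $c^{-4}S^2$ are again second harmonics.

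Next consider the terms of order $c^{-4}S^2$ with $j=0$. Per unit of $l$, the periastron turns by $3/(c^2L^2)$ and spin $a$ by $\eta\lambda_a/(c^2L^2)$, to leading order. The divisor belonging to $\zeta_a\zeta_b$ is thus
\begin{equation}
\frac{\eta\lambda_a+\eta\lambda_b-6}{c^2L^2}\,,\qquad\text{with}\quad \eta\lambda_a=2\xi_a-\tfrac12\xi_a^2\le\tfrac32\,.
\end{equation}
Its modulus is at least $3/(c^2L^2)$ for every mass ratio. A second generator of order $c^{-2}S^2$ removes these terms, and produces at the retained order only second harmonics with $j\ne0$. A third generator, of order $c^{-4}S^2$, removes all that remain.

The bracket of two functions quadratic in the spins is at least cubic in them. Second-order effects of these generators are therefore ${\cal O}(c^{-4}S^3)$, and $\bar H$ is unchanged.

\emph{Removal of the mean anomaly.} We now have $\bar H=H_0+\Xi u^3+\bar H_4$, where $\bar H_4$ collects the spin terms with a factor $c^{-4}$, and
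\begin{equation}
\Xi=\frac{\eta}{c^2}\Big[L\sum_a\lambda_ax_a-x_1x_2+\tfrac12\Sigma_{12}+\sum_a\frac{\kappa_aq_a}{4}(s_a^2-2x_a^2)\Big]\,.
\end{equation}
Both $L$ and $\Xi$ commute with $r$, with $p_r$ and with each other. Hence $H_0+\Xi u^3$ separates exactly, with a radial action $I_r(E,L,\Xi)$ that obeys $-\partial I_r/\partial\Xi=\frac{1}{2\pi}\oint u^3dt$. The term $\bar H_4$ is needed only to first order. It adds $\frac{1}{2\pi}\oint\bar H_4\,dt$ to $K$, evaluated on the Kepler ellipse.

To the required accuracy,
\begin{subequations}
\begin{align}
p_r^2&=Q(u)={\cal A}+2{\cal B}u-{\cal C}u^2+{\cal D}u^3\,,\qquad
dt=\Big[1+\frac{(1-3\eta)E+(4-\eta)u}{c^2}\Big]\frac{dr}{p_r}\,,\\
{\cal A}&=2E+\frac{(1-3\eta)E^2}{c^2}\,,\quad
{\cal B}=1+\frac{(4-\eta)E}{c^2}\,,\quad
{\cal C}=L^2-\frac{6+\eta}{c^2}\,,\quad
{\cal D}=-\frac{\eta L^2}{c^2}-2\Xi\,.
\end{align}
\end{subequations}
For ${\cal D}=0$, the substitution $u={\cal B}/{\cal C}+({\cal B}^2+{\cal AC})^{1/2}\cos v/{\cal C}$ makes the integrals elementary. The term linear in ${\cal D}$ follows from $\partial_{\cal D}\oint u\,du/\sqrt Q=\partial_{\cal A}\oint u^4du/\sqrt Q$. This gives
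\begin{equation}
\frac{1}{2\pi}\oint\frac{u\,du}{\sqrt Q}=\frac{\cal B}{{\cal C}^{3/2}}+\frac{3{\cal D}(5{\cal B}^2+{\cal AC})}{4{\cal C}^{7/2}}+{\cal O}({\cal D}^2)\,.
\end{equation}
Define $\av{f}=\frac{L^3}{2\pi}\oint fu^3dt$ on the nonspinning orbit. We need $\av{1}$ at 1PN order and three further moments at Newtonian order:
\begin{subequations}
\label{eq:moments}
\begin{align}
\av{1}&=1+\frac{1}{c^2}\Big[(9-\tfrac{13}{2}\eta)E+\frac{15-\frac{15}{4}\eta}{L^2}\Big]\,,\\
\av{u}&=E+\frac{3}{2L^2}\,,\qquad\av{p^2}=4E+\frac{3}{L^2}\,,\qquad\av{p_r^2}=E+\frac{1}{2L^2}\,.
\end{align}
\end{subequations}
Integrating $\partial I_r/\partial\Xi$ with respect to $\Xi$, we arrive at
\begin{equation}
K=K_0+\frac{\av{1}\,\Xi}{L^3}-\frac{W\Xi^2}{L^5}+\frac{\av{\bar H_4/u^3}}{L^3}\,,\qquad W=\frac32E+\frac{15}{4L^2}\,.
\end{equation}
Terms odd in $p_r$ drop out, and only the spin-orbit part of $\Xi$ matters in $\Xi^2$. Using $\eta\lambda_a^2=q_a(4-\frac74\xi_a-\frac14\eta)$ and $\eta\lambda_1\lambda_2=3+\frac14\eta$, we read off
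\begin{subequations}
\begin{align}
\gamma_a&=\lambda_a\av{1}+c^{-2}\av{g_a}\,,\\
A_a-2\kappa_aC_a&=-\tfrac12\kappa_a\av{1}+c^{-2}\big[\av{{\sf a}_1}-(4-\tfrac74\xi_a-\tfrac14\eta)W\big]\,,\\
B_a+\kappa_aC_a&=\tfrac14\kappa_a\av{1}+c^{-2}\av{{\sf a}_1+\tfrac12({\sf a}_2+{\sf a}_3p^2+{\sf a}_4p_r^2)}\,,\\
A_{12}&=-\av{1}+c^{-2}\big[\av{{\sf b}_1}-(6+\tfrac12\eta)W\big]\,,\\
B_{12}&=\tfrac12\av{1}+c^{-2}\av{\tfrac38\eta p^2+\tfrac34(1+\eta)p_r^2}\,.
\end{align}
\end{subequations}
Inserting Eqs.~\eqref{eq:moments} gives Eq.~\eqref{eq:table}.

\section{Some consistency checks}
\label{appB}

The second and third of the last five equations determine $C_a$ independently, and they agree. This is required because the quadrupole tensor is trace free.

Let us now set $c=1$. For aligned spins and circular orbits we have $K=-L$. Solving this for $E$, the spin-orbit and spin(1)-spin(2) terms are
\begin{equation}
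\eta\sum_ax_a\bigg[\frac{\lambda_a}{L^5}+\frac{18+\frac38\eta+\frac{99}{8}q_a}{L^7}\bigg]
-\eta x_1x_2\bigg[\frac{1}{L^6}+\frac{\frac{69}{2}+\frac{13}{4}\eta}{L^8}\bigg]\,,
\end{equation}
in agreement with the known binding energy \cite{LS}.

A misaligned check is provided by geodesics around a Kerr black hole of unit mass and spin parameter ${\sf a}$. For $m_2\to0$, $S_2=0$ and $\kappa_1=1$, the part of Eq.~\eqref{eq:K} quadratic in the spin becomes
\begin{equation}
\label{eq:Kerr}
\frac{{\sf a}^2}{L^3}\bigg[-\frac12-11E-\frac{21}{L^2}+\Big(\frac34+15E+\frac{105}{4L^2}\Big)\sin^2\alpha\bigg]\,.
\end{equation}
For geodesics, $L$ is the polar action plus $|L_z|$, and $L_z=L\cos\alpha$. Carter's constant ${\cal Q}$ \cite{Carter} then satisfies ${\cal Q}+L_z^2=L^2-{\sf a}^2(E+\frac12E^2)\sin^2\alpha$ to order ${\sf a}^2$. The inclination enters $p_r^2$ through this combination and through the term $[{\sf a}^2L_z^2-4{\sf a}(1+E)L_zr]/(r^2-2r+{\sf a}^2)^2$. In $-I_r$, the coefficient of ${\sf a}^2\sin^2\alpha$ receives three contributions. They come from Carter's constant, from ${\sf a}^2L_z^2$, and from the square of the term linear in ${\sf a}$:
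\begin{equation}
-\frac{1}{2L}\Big[E+\frac{E^2}{2}+\frac{3E}{L^2}\Big]
+\frac{1}{2L}\Big[E+\frac{E^2}{2}+\frac{3}{2L^2}+\frac{21E}{L^2}+\frac{45}{2L^4}\Big]
+\frac{1}{L^3}\Big[6E+\frac{15}{L^2}\Big]\,.
\end{equation}
Their sum reproduces the coefficient in Eq.~\eqref{eq:Kerr}.

\end{document}
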